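# Beyond Worst-Case Analysis for the First-Order Theory of the Reals

Claude

*Autonomous unpublished manuscript*

## Abstract

Real root isolation is the simplest case of a central problem of real algebraic geometry: describing the set defined by a first-order formula. For a fixed formula, the known exact algorithms take time polynomial in the degree $d$ of the input polynomials, with an exponent that grows rapidly with the formula. We prove that on random bit polynomials every such problem can be solved exactly in expected quasi-linear time. For polynomials with $N$ terms and bitsize $\tau$, with $\tau$ at least a fixed multiple of $\lg d$, we decide any fixed sentence and compute the topological type of the set defined by any fixed formula in $\widetilde{\mathcal O}_B(N\tau)$ expected bit operations. Only a bounded number of coefficients need to be random, so the result covers smoothed and lacunary inputs. The proof rests on a deterministic theorem: every first-order property of a function has a discriminant in a space of jets that does not depend on the degree.

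**Keywords:** theory of the reals, root isolation, semialgebraic sets, condition-based complexity, smoothed analysis.

## 1 Introduction

Worst-case bounds for exact computation with real polynomials are governed by degenerate inputs. Ergür, Tonelli-Cueto and Tsigaridas [10] proposed to study such computations on random integer inputs instead. They introduced *random bit polynomials* and showed that the Descartes solver isolates their real roots in expected time $\widetilde{\mathcal O}_B(d^2+d\tau)$. They presented this as the start of a program for symbolic computation at large.

Root isolation is the base case of quantifier elimination and of the computation of semialgebraic topology. It is therefore natural to ask how much of the cost of these general problems remains on typical inputs. We show that, for each fixed problem, nothing remains beyond the cost of reading the input, up to logarithmic factors.

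### 1.1 Synopsis of algorithms for the theory of the reals

The symbolic algorithms descend from cylindrical algebraic decomposition [8] and the critical point method [3, 21]. For a formula of fixed shape they take time $d^{c}\,\widetilde{\mathcal O}(\tau)$, where $c$ is exponential in the number of quantifier alternations. Even simple formulas are expensive. The standard bound for the topology of a plane curve is $\widetilde{\mathcal O}_B(d^6+d^5\tau)$ [14], and for univariate root isolation it is $\widetilde{\mathcal O}_B(d^3+d^2\tau)$ [20, 22]; see [11] for a recent account. For lacunary polynomials, no worst-case bit bound polynomial in $\lg d$ is known even for counting the real roots of a tetranomial [2]. Meiburg [17] reduces sparse real root problems to PosSLP.

The numerical algorithms have a cost that depends on a condition number, as in the homology algorithm of Bürgisser, Cucker and Lairez [6]. With quantifiers, they answer a relaxed question [13] or treat robust sentences from a fragment of the theory [12].

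The closest work replaces a polynomial by approximations of low degree. Moroz [18] used piecewise approximations to isolate univariate roots in time $\widetilde{\mathcal O}_B(d(\tau+\lg\kappa))$, where $\kappa$ is a condition number. Thus quasi-linear time for well-conditioned univariate isolation is due to him. Tonelli-Cueto and Tsigaridas [23] studied low-degree approximation of zero-dimensional systems. Diatta and Lerario [9] showed that a Kostlan hypersurface is usually isotopic to one of degree $\mathcal O(\sqrt{d\lg d})$, and [5] extends this to singular loci. In each of these problems the ill-posed inputs are known explicitly. For an arbitrary formula, finding them is the main difficulty.

### 1.2 Warm-up: the main result for uniform coefficients

Let $\mathfrak f_1,\dots,\mathfrak f_s$ have $n$ variables and even degree $d$ in each variable, with independent coefficients uniform in $[-2^\tau,2^\tau]\cap\mathbb Z$. Fix a first-order formula whose atoms are fixed integer polynomial inequalities and sign conditions on the $\mathfrak f_i$. Each $\mathfrak f_i$ may occur many times, at different arguments.

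**Theorem 1.1.** *There is a constant $C$ such that, for $\tau\ge C\lg d$, the topological type of the set defined by the formula can be computed in expected time $\widetilde{\mathcal O}_B(d^n\tau)$. In particular, a sentence can be decided in this time.*

For example, the topology of a plane curve costs $\widetilde{\mathcal O}_B(d^2\tau)$ on average, and so does the topology of its medial axis.

### 1.3 The main results in full detail

Throughout, $n$, $s$ and the formula are fixed, and all implied constants may depend on them. The input consists of $d\ge2$, $\tau\ge1$ and a tuple $f=(f_1,\dots,f_s)$ of integer polynomials in $n$ variables. These have degree at most $d$ in each variable and coefficients bounded by $2^\tau$. They are given by a list of $N$ terms with exponents in binary.

Let $I=[-1,1]$, and let $\mathbb T=\mathbb R\cup\{\infty\}$ be the real projective line. We treat two settings together:

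- the *bounded* setting, with $T=I$ and $W=1$;
- the *unbounded* setting, with $T=\mathbb T$, $W=1+X^d$ and $d$ even.

In both, the normalized input is
$$F:=\frac{2^{-\tau}f}{W(X_1)\cdots W(X_n)}:\ T^n\to\mathbb R^s .$$

**Definition 1.2.** A *formula* $\varphi(x_1,\dots,x_m)$ is a first-order formula over the ordered field $\mathbb R$ with additional function symbols $F_1,\dots,F_s$, interpreted as $0$ outside $T^n$. It defines a set $S_\varphi(F)\subseteq\mathbb R^m$. To *triangulate* this set is to output a finite simplicial complex and a list of its open simplices whose union is homeomorphic to $S_\varphi(F)$.

The bounded setting gives access to the values of $f$ on the cube, so it can express convexity or injectivity. The unbounded setting gives access to the signs of $f$ on all of $\mathbb R^n$. A triangulation determines the dimension, the number of components and the homology. For a sentence, it determines the truth value.

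Our model of randomness is the multivariate form of the one in [10].

**Definition 1.3.** A *random bit system* $\mathfrak f$ has a fixed list of $N$ monomials, whose coefficients are independent random integers in $[-2^\tau,2^\tau]$. The *corner exponents of order $L$* are
$$\{0,\dots,L\}^n\quad\text{(bounded)},\qquad \bigl(\{0,\dots,L\}\cup\{d-L,\dots,d\}\bigr)^n\quad\text{(unbounded)}.$$
The *weight* $w_L$ is the largest probability with which a corner coefficient of some $\mathfrak f_i$ takes a single value. The *uniformity* is $u_L:=\ln\bigl(w_L(1+2^{\tau+1})\bigr)$.

**Example 1.4 (Support).** Take any support containing the corners, make the corner coefficients uniform, and fix all others arbitrarily. Then $u_L=0$. The degree may be exponential in $N$.

**Example 1.5 (Smoothed analysis).** Take any $f$ and add to each corner coefficient an independent uniform integer from $[1,d^C]$. This uses $\mathcal O(\lg d)$ random bits in total. It gives $w_L\le d^{-C}$ and $u_L\le\tau+2$, where $\tau$ is the bitsize after the perturbation.

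**Theorem 1.6.** *For every formula $\varphi$, in either setting, there are constants $L,C$ and a deterministic algorithm that triangulates $S_\varphi(F)$ for every input. On a random bit system with $d>2L$ and $w_L\le d^{-C}$, its expected bit complexity is*
$$\widetilde{\mathcal O}_B(N\tau)+N(\lg d+u_L)^{\mathcal O(1)}.\tag{1.1}$$

**Theorem 1.7.** *Let $s=n$. There are constants $L,C$ and a deterministic algorithm that decides whether $f$ has finitely many zeros in $\mathbb R^n$ and, if so, isolates them in rational boxes. Its expected bit complexity is (1.1) whenever $d>2L$ and $w_L\le d^{-C}$. Here the corners are those of the unbounded setting, and $d$ may have either parity.*

**Remark 1.8.** The condition $w_L\le d^{-C}$ has the form $\tau=\Omega(\lg d+u_L)$, as in [10]. For lacunary inputs, (1.1) is polynomial in $\lg d$, while the classical bounds are exponential in $\lg d$.

**Remark 1.9.** We do not improve any worst-case bound. The constants, including the exponents of the logarithms, grow very quickly with $\varphi$, and we make no claim of practicality.

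### 1.4 Overview of main ideas

A polynomial of degree $d$ with bounded coefficients can be approximated on $T^n$, within $d^{-\mathcal O(1)}$, by a rational function of degree $\mathcal O(\lg^2d)$. We run a classical algorithm on this approximation. We then need a cheap certificate that its answer is also the answer for the input.

Quantifier elimination gives a set of ill-posed inputs, but this set lives in the space of all coefficients, which is too large to search. We prove instead that a change in $S_\varphi(F)$ is always witnessed by boundedly many derivatives of $F$ at boundedly many points. These data must satisfy a fixed overdetermined semialgebraic condition. The distance to this condition can be tested on the approximation, and it is rarely small.

The proof is an induction on the formula. It tracks the number of free coordinates minus the number of constraints. This count is modeled on the predimensions used for generic curves and functions in model theory [7, 15]. To handle colliding points we replace jets by interpolants, as in the multijet spaces of [1].

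**Organization.** Section 2 constructs the discriminants and bounds the associated condition numbers. Section 3 reduces the degree. Section 4 presents the solver and its analysis.

**Notation and classical tools.** We write $\mathcal O_B$ for bit complexity. A tilde hides powers of $\lg d$ and of the logarithm of the bitsize. The $C^r$ norms on $T$ use the angle coordinate $\arctan x$. *Nash* means analytic and semialgebraic.

We use standard semialgebraic geometry [4]: dimension theory, Nash and Whitney stratifications, and Sard's theorem. We also use the following results.

- *Hardt's theorem* [4]. The base of a semialgebraic family has a finite semialgebraic partition such that the fibers over each part are homeomorphic.
- *Thom's isotopy lemma* [16]. A proper smooth map to an interval that is a submersion on each stratum of a Whitney stratification is a trivial fibration, compatibly with the strata.
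- *Elimination* [3, 22]. Consider an ordinary real formula of fixed shape, with polynomials of degree at most $D$. It is equivalent to a quantifier-free formula with $D^{\mathcal O(1)}$ polynomials of degree $D^{\mathcal O(1)}$. If its coefficients are integers of bitsize $\sigma$, then $D^{\mathcal O(1)}\widetilde{\mathcal O}(\sigma)$ bit operations suffice to triangulate the set it defines and, if this set is finite, to isolate its points to precision $2^{-\sigma}$.

We call these last procedures the *classical algorithms*.

## 2 Condition numbers, discriminants, and randomness

### 2.1 Condition numbers for formulas

Let $\mathcal R$ be the space of real univariate rational functions without poles on $T$, and put $\mathcal F:=(\mathcal R^{\otimes n})^s$. Every normalized input belongs to $\mathcal F$. Put
$$\mathcal R_m:=\{p/(1+X^2)^m:\deg p\le 2m\},\qquad \mathcal P_m:=(\mathcal R_m^{\otimes n})^s .$$
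The norm on $\mathcal P_m$ is the largest absolute value of a numerator coefficient.

For $z\in T^m$, every $g\in\mathcal R$ has a unique Hermite interpolant in $\mathcal R_m$ at the nodes
$$0,\ z_1,z_1,\ \dots,\ z_m,z_m,$$
counted with multiplicity. Indeed, a nonzero binary form of degree $2m$ has at most $2m$ zeros. Interpolating in each variable gives a linear projection $K_z:\mathcal F\to\mathcal P_m$. Define
$$X_m:=T^m\times\mathcal P_m,\qquad j_F(z):=(z,K_zF),\qquad |F|_m:=\max_{z\in T^m}\|K_zF\|.$$

**Lemma 2.1.** *Fix the lengths of all tuples of nodes.*

1. *If $z$ is a subtuple of $z'$, then $K_z=K_zK_{z'}$. The maps $F$ and $K_zF$ have the same value and differential at every point whose coordinates are entries of $z$.*
2. *The map $z\mapsto K_zF$ is Nash near $T^m$. The derivative of $K_{(a,z)}F$ with respect to $z$ depends on $F$ only through $K_{(a,z,z)}F$.*
3. *We have $|g_1(X_1)\cdots g_n(X_n)|_m=\mathcal O\bigl(\prod_i\|g_i\|_{C^{2m}}\bigr)$.*
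4. *If $F$ has numerators and denominators of degree at most $D$, then the relation $P=K_zF$ is given by a formula of fixed shape and degree $\mathcal O(D+1)$.*

*Proof.* Part 1 holds by definition. For parts 2 and 3 it suffices to treat one variable. The space $\mathcal R_m$ is invariant under rotations of $\mathbb T$, so we may move all nodes into a fixed bounded interval.

The numerator of $K_zg$ is then the remainder of $(1+X^2)^mg$ modulo the node polynomial. This remainder is Nash in $z$, and Newton's interpolation formula gives part 3.

Let $\eta_z=\prod_i(X-z_i)^2$, and let $\eta$ be the polynomial of the remaining nodes of $(a,z)$. If $K_{(a,z,z)}g=0$, then $\eta\eta_z^2$ divides $g$. Since
$$\eta\eta_z^2\equiv\eta(\eta_z-\eta_{z'})^2\pmod{\eta\eta_{z'}},$$
we get $K_{(a,z')}g=\mathcal O(\|z-z'\|^2)$. This proves part 2.

For part 4, distinguish the finitely many patterns of equal and infinite nodes. For each pattern, equate boundedly many derivatives of $P$ and $F$. ∎

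The *excess* of a semialgebraic set $A\subseteq X_m$ is
$$\operatorname{ex}A:=\dim A-\dim\mathcal P_m,$$
with $\operatorname{ex}\emptyset=-\infty$. A pair $(F,a)\in\mathcal F\times T^m$ *reaches* a set $B\subseteq X_{m+k}$ if $j_F(a,z)\in B$ for some $z\in T^k$. We call such a $z$ a *witness*. When $m=0$ we say that $F$ reaches $B$.

**Definition 2.2.** A *discriminant* is a closed semialgebraic set $B\subseteq X_M$, defined over $\mathbb Q$, with $\operatorname{ex}B<0$. Its distance function and *condition number* are
$$\delta_B(F):=\inf_{(z,P)\in B}\|P-K_zF\|,\qquad \mathtt C_B(F):=1+1/\delta_B(F).$$

The function $\delta_B$ is $1$-Lipschitz for $|\cdot|_M$, and it vanishes exactly when $F$ reaches $B$. For example, when $n=s=1$, the double root condition $P(z)=P'(z)=0$ is a discriminant of excess $-1$.

### 2.2 Condition-based estimates for topology

**Theorem 2.3.** *For every formula $\varphi$ there is a discriminant $B$ with the following property. If no point of the segment joining $F,G\in\mathcal F$ reaches $B$, then $S_\varphi(F)$ and $S_\varphi(G)$ are homeomorphic.*

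The same $B$ serves functions of every degree. We prepare the proof with three constructions.

*Families.* Let $\mathcal V\subseteq\mathcal F$ be a finite-dimensional subspace. We call it *large* if it contains $\mathcal P_M$ for every $M$ under discussion. For $A\subseteq X_m$ put
$$A_{\mathcal V}:=\{(F,z)\in\mathcal V\times T^m:j_F(z)\in A\}.$$
Write $\mathcal V=\mathcal P_m\oplus\mathcal V'$. Since $K_z(P+F')=P+K_zF'$, a Nash change of coordinates identifies $A_{\mathcal V}$ with $A\times\mathcal V'$. Hence
$$\dim A_{\mathcal V}=\dim\mathcal V+\operatorname{ex}A.\tag{2.1}$$

*Padding.* Replacing $B$ by $\{(z,0,P):j_P(z)\in B\}$ changes neither its excess nor the pairs that reach it. We may therefore merge finitely many sets into one.

*Prolongation.* For $B\subseteq X_{m+k}$ put
$$B^+:=\{(a,z,z,P)\in X_{m+2k}:j_P(a,z)\in B\}.$$
This is an affine bundle over $B$. It has the same excess and is reached by the same pairs. Let $\operatorname{pr}:B_{\mathcal V}\to\mathcal V\times T^m$ forget the witness. Where $B$ is a Nash manifold, the kernel of $d\operatorname{pr}$ is
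$$\mathcal K=\{v:\ d_zj_F(a,z)\,v\text{ is tangent to }B\}.$$
By Lemma 2.1(2), $\mathcal K$ depends only on the point $j_F(a,z,z)\in B^+$, and it does so semialgebraically.

**Proposition 2.4.** *Let $\varphi(x_1,\dots,x_m)$ have variables ranging over $T$. Suppose that its atoms are semialgebraic conditions on the variables and on values of $F$ at tuples of variables. Let $A\subseteq X_m$ be nonempty and semialgebraic.*

*There is a semialgebraic set $B\subseteq X_{m+k}$, for some $k$, with $\operatorname{ex}B<\operatorname{ex}A$ and the following property. For every finite-dimensional $\mathcal V$, the truth value of $\varphi$ is constant along each continuous path $(F_t,a_t)$, $t\in[0,1]$, in $A_{\mathcal V}$ that never reaches $B$.*

We call $B$ a *barrier* for $(\varphi,A)$. The next lemma turns a condition that is rarely reached into one of small excess.

**Lemma 2.5.** *Let $B\subseteq X_{m+k}$ be semialgebraic and let $e\in\mathbb Z$. Suppose that $\dim\operatorname{pr}(B_{\mathcal V})\le\dim\mathcal V+e$ for all large $\mathcal V$. Then there is a semialgebraic set of excess at most $e$ that is reached by every pair reaching $B$.*

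All constructions below preserve definability over $\mathbb Q$.

*Proof of Theorem 2.3.* **Sentences.** Every sentence can be written in the form required by Proposition 2.4. Introduce new variables for the arguments of $F$. In the bounded setting, also encode real variables through the bijection $x\mapsto x/(1-x^2)$ from $(-1,1)$ to $\mathbb R$.

Apply the proposition with $m=0$ and $A=X_0$, which has excess $0$. The closure of the barrier is the required discriminant.

**A sentence expressing local triviality.** Now let $\varphi$ have $m$ free variables. For $F,G\in\mathcal F$ consider
$$\Sigma=\{(t,x):x\in S_\varphi(F+tG)\}\subseteq Y_{m+1}:=\mathbb R\times\mathbb T^m.$$
Define the canonical Whitney stratification by descending induction. The stratum $Y_i\setminus Y_{i-1}$ consists of the points of $Y_i$ near which three conditions hold:

- $Y_i$ is an $i$-dimensional $C^3$ manifold;
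- $Y_i$ is contained in $\Sigma$ or disjoint from it;
- the strata already defined are Whitney regular over $Y_i$.

Since $\Sigma$ is semialgebraic, $\dim Y_i\le i$. All three conditions are first-order in $F$ and $G$. So there is a fixed sentence $\theta$, in $2s$ function symbols, saying that $t$ is a submersion on every stratum over some interval around $0$.

By Thom's isotopy lemma, $\theta(F,G)$ implies
$$S_\varphi(F+tG)\cong S_\varphi(F)\quad\text{for all small }|t|.\tag{2.2}$$
By Sard's theorem, $\theta(F+tG,G)$ holds for all but finitely many $t$. Hence $\theta$ holds almost everywhere in $\mathcal V^2$, for every $\mathcal V$.

The case of sentences gives a discriminant $D\subseteq X_M\times\mathcal P_M$ for $\theta$. The pairs in $\mathcal V^2$ that do not reach $D$ form an open set on which $\theta$ is locally constant. Therefore $\theta$ holds at all of them.

**Eliminating $G$.** Partition the projection of $D$ to $X_M$ into Nash manifolds $A$, over each of which the fibers of $D$ have constant codimension $c_A$ in $\mathcal P_M$. The inequality $\dim D<2\dim\mathcal P_M$ gives $\operatorname{ex}A<c_A$.

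The critical points of $A_{\mathcal V}\to\mathcal V$ are given by the condition $\dim\mathcal K>\operatorname{ex}A$ on $A^+$. By Sard's theorem, Lemma 2.5 applies to this condition with $e=-1$. Merging the resulting sets and taking the closure, we obtain a discriminant $B$. Every $F$ that does not reach $B$ is a regular value of all these maps.

For such an $F$, the set $j_F^{-1}(A)$ has dimension at most $\operatorname{ex}A<c_A$. For each of its points $z$, the condition $(j_F(z),K_zG)\in D$ has codimension $c_A$ in $G\in\mathcal V$. So for almost all $G$ in a large $\mathcal V$, the pair $(F,G)$ does not reach $D$, and (2.2) holds.

**Conclusion.** Take a large $\mathcal V$ containing the given segment. The functions in $\mathcal V$ that do not reach $B$ form an open set. Let $\mathcal U$ be its component containing the segment. By Hardt's theorem, $\mathcal V$ has a Nash stratification on whose strata the type of $S_\varphi$ is constant.

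Apply (2.2) at a general point in $\mathcal U$ of a stratum of codimension one, with $G$ transversal to it. The open strata on its two sides then have the same type. Strata of codimension at least two do not disconnect $\mathcal U$, so all open strata meeting $\mathcal U$ have the same type. Finally, (2.2) with a general $G$ shows that every $F\in\mathcal U$ has this type. ∎

*Proof of Proposition 2.4.* We use induction on the length of $\varphi$, for all $m$ and $A$ simultaneously, allowing dummy variables. We may always enlarge $\mathcal V$.

An atom defines a semialgebraic subset of $A$, by Lemma 2.1(1). Its boundary relative to $A$ has smaller dimension than $A$ and is a barrier. For a Boolean combination, merge the barriers. It remains to treat $\varphi=\exists y\,\psi(x,y)$.

**Step 1: special values of $y$.** Let
$$A^*=\{(a,y,P)\in X_{m+1}:j_P(a)\in A\},$$
which has excess $\operatorname{ex}A+1$. Take a barrier for $(\psi,A^*)$ and discard its points that do not lie over $A$. Merge it with the subset $\{y=\pm1\}$ of $A^*$. Then take the closure among the points lying over $A$.

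The result is a barrier $S\subseteq X_{m+k}$ for $(\psi,A^*)$ with
$$\operatorname{ex}S=\operatorname{ex}A.$$
Call $y$ *special* for $(F,a)$ if it is the first entry of a witness for $S$. In particular, $\pm1$ are always special.

**Step 2: the witnesses move continuously.** Let $R\subseteq S^+$ consist of the points where $S$ and $A$ are Nash manifolds of their full dimensions, near the respective images of the point, and where $\mathcal K=0$. By (2.1), the map $\operatorname{pr}:S_{\mathcal V}\to A_{\mathcal V}$ is a local diffeomorphism at the corresponding points.

Every other point of $S_{\mathcal V}$ lies in a lower-dimensional subset, maps to a lower-dimensional subset of $A_{\mathcal V}$, or is critical. By Sard's theorem, the image of all these points has dimension less than $\dim A_{\mathcal V}$. Apply Lemma 2.5 to $S^+\setminus R$. It gives a set $B_1$ of excess less than $\operatorname{ex}A$.

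Suppose that a path $(F_t,a_t)$ in $A_{\mathcal V}$ never reaches $B_1$. The set
$$\{(t,z)\in[0,1]\times T^k:\ j_{F_t}(a_t,z)\in S\}$$
is compact, because $S$ is closed over $A$. Its projection to $[0,1]$ is a local homeomorphism. It is therefore a disjoint union of finitely many continuous graphs $z^{(1)}(t),\dots,z^{(r)}(t)$. Write $y_i(t)$ for the first entry of $z^{(i)}(t)$.

**Step 3: special values do not collide.** Put
$$H:=\{(a,z,z,z',z',P):\ j_P(a,z,z)\in R,\ j_P(a,z',z')\in R\}.$$
The fibers of $H_{\mathcal V}\to A_{\mathcal V}$ are discrete and semialgebraic, hence finite. So $\operatorname{ex}H\le\operatorname{ex}A$ by (2.1).

Let $B_2$ be the boundary of $\{z_1=z_1'\}$ relative to $H$. Its excess is less than $\operatorname{ex}A$. Each pair of graphs from Step 2 gives a path in $H$. If $(F_t,a_t)$ never reaches $B_2$, any two of the functions $y_i$ therefore agree everywhere or nowhere.

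**Step 4: truth at special values.** Regard $\psi$ as a formula in the $m+k$ variables $(a,z)$, with $y=z_1$. By induction there is a barrier $B_3$ for $(\psi,S)$, and
$$\operatorname{ex}B_3<\operatorname{ex}S=\operatorname{ex}A.$$
If $(F_t,a_t)$ never reaches $B_3$, then neither does $(F_t,a_t,z^{(i)}(t))$. So the truth value of $\psi$ at $(F_t,a_t,y_i(t))$ is constant.

**Step 5: truth between special values.** Merge $B_1,B_2,B_3$ into $B$, and take a path that never reaches $B$. The distinct graphs of the $y_i$ are disjoint and include the constants $\pm1$. They cut $[0,1]\times T$ into open bands.

Each point of a band lies on a continuous graph $y(t)$, defined on all of $[0,1]$, that stays in the band. The path $(F_t,a_t,y(t))$ never reaches $S$, so the truth value of $\psi$ is constant along it.

Thus any $y$ satisfying $\psi$ at one time extends to a function $y(t)$ satisfying $\psi$ at all times. Hence the truth value of $\varphi$ is constant. ∎

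*Proof of Lemma 2.5.* Replace $B$ by its closure. This preserves the hypothesis, because the new projection lies in the closure of the old one. Suppose that $\operatorname{ex}B>e$. We construct a set $B'\subseteq B^+$ of smaller excess that is reached by the same pairs as $B$. The lemma then follows by induction.

Choose a relatively open set $U\subseteq B^+$ whose complement has smaller dimension. Choose it to be a finite disjoint union of connected Nash manifolds of full dimension, on each of which $\dim\mathcal K$ is constant. Then $\mathcal K$ is a Nash vector bundle on each component. It is nonzero there. Otherwise $\operatorname{pr}$ would be an immersion on a manifold of dimension $\dim\mathcal V+\operatorname{ex}B$, contrary to the hypothesis.

Embed $\mathbb T^k$ in $\mathbb R^{2k}$ as a product of circles. Pick one nonzero vector of $\mathcal K$ on each component of $U$, and a rational linear form $\lambda$ that vanishes on none of these vectors. By analyticity, the set $Z\subseteq U$ where $\lambda$ vanishes on $\mathcal K$ has smaller dimension than $U$. Put
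$$B':=(B^+\setminus U)\cup Z.$$

Let $(F,a)$ reach $B$. Its set of witnesses is compact, so some witness $z$ maximizes $\lambda$. If $j_F(a,z,z)\notin U$, this point lies in $B'$.

Otherwise, apply the constant rank theorem to $\operatorname{pr}$, for a large $\mathcal V$ containing $F$. Near $z$ the witnesses form a manifold without boundary, whose tangent space at $z$ is $\mathcal K$. By maximality, $\lambda$ vanishes on $\mathcal K$. So $j_F(a,z,z)\in Z\subseteq B'$. ∎

### 2.3 Probabilistic bounds for condition numbers

**Theorem 2.6.** *Let $B\subseteq X_M$ be a fixed discriminant, let $L=2M$, and let $d>2L$. If $\mathfrak F$ is the normalization of a random bit system, then for every $\varepsilon>0$,*
$$\mathbb P\bigl(\delta_B(\mathfrak F)<\varepsilon\bigr)\le d^{\mathcal O(1)}\bigl(w_L+\varepsilon\,\mathrm e^{u_L}\bigr).$$

The proof needs the corner coefficients to control all jets, uniformly in the nodes.

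**Lemma 2.7.** *With $L$ and $d$ as above, let $z\in T^M$ and $P\in\mathcal P_M$. There is a tuple $q$ of real polynomials, supported on the corners of order $L$ and with coefficients bounded by $d^{\mathcal O(1)}\|P\|$, such that*
$$K_z\bigl(q/(W(X_1)\cdots W(X_n))\bigr)=P .$$

*Proof of Theorem 2.6.* Condition on the coefficients outside the corners. Let $c\in\mathbb R^E$ be the vector of corner coefficients, where $E=\mathcal O(1)$, and let $F_c$ be the resulting function. Put
$$U_0:=\{c:\ F_c\text{ reaches }B\}.$$

By Lemma 2.7, the affine map $c\mapsto K_zF_c$ is onto for every $z$. So the set of pairs $(c,z)$ with $j_{F_c}(z)\in B$ has dimension $E+\operatorname{ex}B<E$, and $U_0$ has empty interior. By Lemma 2.1(4) and elimination, $U_0$ lies in a hypersurface of degree $d^{\mathcal O(1)}$. The Schwartz–Zippel argument gives
$$\mathbb P(c\in U_0)\le d^{\mathcal O(1)}w_L.$$

If $\delta_B(F_c)<\varepsilon$, then Lemma 2.7 shows that $c$ is within $\rho:=2^\tau d^{\mathcal O(1)}\varepsilon$ of $U_0$ in the maximum norm. Define $U_i:=U_{i-1}+[-\rho,\rho]\,e_i$, where $e_i$ is the $i$th unit vector. Then $c\in U_E$.

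By elimination, $U_{i-1}$ meets each line of direction $e_i$ in $d^{\mathcal O(1)}$ intervals. On such a line, $U_i\setminus U_{i-1}$ is covered by $d^{\mathcal O(1)}$ intervals of length $\rho$. Independence gives
$$\mathbb P(c\in U_i\setminus U_{i-1})\le d^{\mathcal O(1)}(\rho+1)\,w_L .$$
Sum over $i$ and use $2^\tau w_L\le\mathrm e^{u_L}$. ∎

*Proof of Lemma 2.7.* By taking tensor products, we may assume $n=s=1$. In the bounded setting, let $q$ be the ordinary Hermite interpolant of $P$ at the $2M+1$ nodes.

In the unbounded setting, put $\eta=1/((M+1)d)$. There is an interval $(\rho,\rho+\eta)\subseteq(1,1+1/d)$ that contains the modulus of no node. Call a node *inner* if its modulus is at most $\rho$, and *outer* otherwise. Let
$$\alpha(X)=\prod_{v\text{ outer}}(1-X/v),$$
with multiplicities, where a node at $\infty$ contributes the factor $1$.

On $[-\rho,\rho]$, each factor of $\alpha$ is at least $\eta/2$, and $|X|^d\le\mathrm e$. So the first $2M$ derivatives of $PW/\alpha$ are bounded there by $d^{\mathcal O(1)}\|P\|$. By Newton's formula, the same kind of bound holds for the coefficients of its Hermite interpolant $h$ at the inner nodes.

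The polynomial $q_0=h\alpha$ has degree at most $2M$. The function $q_0/W$ agrees with $P$ at the inner nodes and vanishes at the outer nodes, in both cases to the required orders. At $\infty$ this uses $d-2M\ge2M+1$.

Repeat the construction in the coordinate $1/X$, exchanging inner and outer nodes. This gives a polynomial $q_\infty$ supported on $\{d-2M,\dots,d\}$. Take $q=q_0+q_\infty$. ∎

## 3 Degree reduction

**Theorem 3.1.** *Fix $M$. Given $f$ and an integer $b\ge\lg d$, one can compute*
$$\widetilde F=\frac{g}{Q(X_1)\cdots Q(X_n)}\in\mathcal F\qquad\text{with}\qquad|F-\widetilde F|_M\le2^{-b}$$
*in $\widetilde{\mathcal O}_B(N\tau)+Nb^{\mathcal O(1)}$ bit operations. Here $Q$ is positive on $\mathbb R$, and $g,Q$ have degree $\mathcal O(b\lg(bd))$ and rational coefficients of bitsize $b^{\mathcal O(1)}$.*

We approximate all monomials with one denominator. The geometrically spaced nodes go back to Newman [19].

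**Lemma 3.2.** *Fix $r$, and let $b\ge\lg d$. There is a polynomial $Q$, positive on $\mathbb R$ and of degree $\mathcal O(b\lg(bd))$, with the following property. For every $0\le j\le d$ there is a polynomial $g_j$ with $\deg g_j\le\deg Q$ and*
$$\|X^j/W-g_j/Q\|_{C^r(T)}\le2^{-b}.$$
*Both $Q$ and $g_j$ are rational and can be computed in $b^{\mathcal O(1)}$ bit operations.*

*Proof of Theorem 3.1.* Apply Lemma 3.2 with $r=2M$ and with $cb$ in place of $b$, for a large constant $c$. In each term of $F$, replace $X_i^j/W(X_i)$ by $g_j(X_i)/Q(X_i)$, and truncate the coefficient to $cb$ fractional bits.

We have $\|X^j/W\|_{C^r}\le d^{\mathcal O(1)}$ and $N\le s(d+1)^n$. By Lemma 2.1(3), the total error is at most $d^{\mathcal O(1)}2^{-cb}\le2^{-b}$. Expanding and adding each term costs $b^{\mathcal O(1)}$. ∎

*Proof of Lemma 3.2.* **The unbounded setting.** Partial fractions give
$$\phi_j:=\frac{X^j}{1+X^d}=\phi_j(\infty)+\sum_{\zeta^d=-1}\frac{c_\zeta}{X-\zeta},\qquad|c_\zeta|=\frac1d .$$
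Put $Y=(1-X)/(1+X)$ and $\ell=\lceil\lg d\rceil$. For an integer $\mu\ge1$ define
$$\omega=\prod_{0<|k|\le\ell}\left(\frac{Y^2-4^k}{Y^2+4^k}\right)^{\mu},\qquad Q=\prod_{0<|k|\le\ell}\bigl((1-X)^2+4^k(1+X)^2\bigr)^\mu .$$
Then $Q$ is the denominator of $\omega$, and it has degree $4\ell\mu$.

At $X=\zeta$ we have $Y^2=-v^2$ with $1/d\le v\le d$. So every fraction in $\omega$ has modulus at least $1$ there. Some $k$ in the product satisfies $1/2\le v/2^k\le2$, and its fraction has modulus at least $5/3$. Thus
$$|1/\omega(\zeta)|\le(3/5)^\mu,$$
where $1/\omega(\zeta)=0$ if $\zeta$ is a pole of $\omega$. Define
$$\psi_j:=\phi_j-\omega\sum_\zeta\frac{c_\zeta}{\omega(\zeta)(X-\zeta)}.$$
The pole at $\zeta$ cancels unless $Q(\zeta)=0$. Also, $\psi_j$ is real and is finite at $\infty$. Hence $Q\psi_j$ is a real polynomial of degree at most $\deg Q$.

On $\mathbb T$, each fraction in $\omega$ has modulus at most $1$. These fractions and the functions $1/(X-\zeta)$ have $C^r$ norm $d^{\mathcal O(1)}$. Indeed, each is a quotient of trigonometric polynomials of bounded degree, with coefficients at most $d^{\mathcal O(1)}$ and denominator at least $d^{-\mathcal O(1)}$ in modulus. The Leibniz rule gives
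$$\|\phi_j-\psi_j\|_{C^r}\le(\mu d)^{\mathcal O(1)}(3/5)^\mu .$$
This is at most $2^{-b-1}$ for some $\mu=\mathcal O(b)$.

It remains to compute $Q\psi_j$. The function $\psi_j$ agrees with $\phi_j$ at $\infty$. It also agrees with $\phi_j$ to order $\mu$ at the $4\ell$ points where $Y=\pm2^k$. These points are rational, of bitsize $\mathcal O(\ell)$, and these conditions determine $Q\psi_j$.

The required Taylor coefficients of $\phi_j$ can be computed to $b^{\mathcal O(1)}$ bits in time $b^{\mathcal O(1)}$. Use repeated squaring with rounding, the binomial expansion, and power series division. At nodes of modulus greater than $1$, write $\phi_j=X^{j-d}/(1+X^{-d})$. The constant terms of the denominators are then always at least $1$.

The interpolation problem is a rational linear system of size and bitsize $b^{\mathcal O(1)}$. So $b^{\mathcal O(1)}$ bits of its right-hand side give a rational $g_j$ with $\|\psi_j-g_j/Q\|_{C^r}\le2^{-b-1}$.

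**The bounded setting.** Put $\rho=1+1/d$ and $d'=2d\mu$. Since $\rho^d\ge2$, the function
$$X^j-\rho^j\frac{(X/\rho)^j}{1+(X/\rho)^{d'}}=\frac{X^j(X/\rho)^{d'}}{1+(X/\rho)^{d'}}$$
has $C^r(I)$ norm at most $(\mu d)^{\mathcal O(1)}4^{-\mu}$. Take $\mu=\mathcal O(b)$, and apply the first case with degree $d'$ and precision $\mathcal O(b)$. Substitute $X/\rho$ and multiply by an approximation of $\rho^j\le\mathrm e$. ∎

## 4 The solver

Fix a discriminant $B\subseteq X_M$ for $\varphi$ as in Theorem 2.3. It is a fixed set defined over $\mathbb Q$, so it can be built into the algorithm. Let $b_0=\Theta(\lg d)$ be a multiple of $4$ that exceeds a sufficiently large constant times $\lg d$.

> **Algorithm 1: Reduce$(f)$**
>
> 1. Set $b\leftarrow b_0$.
> 2. Compute $\widetilde F$ with $|F-\widetilde F|_M\le2^{-b}$ by Theorem 3.1.
> 3. Test whether $\delta_B(\widetilde F)\ge2^{-b/4}$. If not, double $b$ and return to step 2.
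> 4. Triangulate $S_\varphi(\widetilde F)$ by the classical algorithm and return the result.

The *solver* alternates steps of Algorithm 1 with steps of the classical algorithm applied to $F$ itself. It returns the first answer produced.

### 4.1 Instance-based estimates

**Theorem 4.1.** *The solver triangulates $S_\varphi(F)$ for every input. Its bit complexity is at most $d^{\mathcal O(1)}\widetilde{\mathcal O}(\tau)$, and also at most*
$$\widetilde{\mathcal O}_B(N\tau)+N\lg^{\mathcal O(1)}\bigl(d\,\mathtt C_B(F)\bigr).$$

*Proof.* The first bound is that of the classical algorithm.

Suppose that the test in step 3 succeeds. By the Lipschitz property, every $G$ on the segment from $F$ to $\widetilde F$ satisfies
$$\delta_B(G)\ge2^{-b/4}-2^{-b}\ge2^{-b/4-1}.\tag{4.1}$$
By Theorem 2.3, the output is correct.

The test is the sentence
$$\forall(z,P)\in B:\quad\|P-K_z\widetilde F\|\ge2^{-b/4}.$$
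By Lemma 2.1(4), it has fixed shape, and its degree and bitsize are $b^{\mathcal O(1)}$. The same holds for the formula in step 4. So both steps cost $b^{\mathcal O(1)}$.

The test succeeds once $2^{1-b/4}\le\delta_B(F)$. Hence the last value of $b$ is $\mathcal O(\lg(d\,\mathtt C_B(F)))$. There are $\mathcal O(\lg b)$ rounds, and summing the costs from Theorem 3.1 gives the second bound. ∎

### 4.2 Expected complexity estimates

*Proof of Theorem 1.6.* Take $L=2M$. Choose constants $a$ and $c$ such that the solver always costs at most $d^a\widetilde{\mathcal O}(\tau)$ and the factor $d^{\mathcal O(1)}$ in Theorem 2.6 is at most $d^c$. Put
$$C=a+c,\qquad\varepsilon=d^{-C}\mathrm e^{-u_L}.$$

By Theorem 2.6, the event $\delta_B(\mathfrak F)<\varepsilon$ has probability at most $2d^{-a}$. It contributes $\widetilde{\mathcal O}(\tau)$ to the expected cost.

Outside this event, $\lg\mathtt C_B(\mathfrak F)=\mathcal O(\lg d+u_L)$, and Theorem 4.1 gives (1.1). ∎

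Theorem 1.1 is the unbounded case with $N=s(d+1)^n$ and $u_L=0$. When $d\le2L$, the classical algorithm already meets its bound.

*Proof of Theorem 1.7.* For each subset of the variables, substitute $X_i\mapsto1/X_i$ and multiply by $X_i^d$ for every $i$ in the subset. This gives $2^n$ systems in the bounded setting. Their corner coefficients are among the corner coefficients of $f$.

For each of these systems use the discriminant
$$B=\bigl\{(z,P)\in X_n:\ P(z)=0,\text{ and }\det DP(z)=0\text{ or some }z_i\in\{-1,0,1\}\bigr\}.$$
Each of its pieces imposes $n+1$ independent conditions and has $n$ node coordinates, so $\operatorname{ex}B=-1$.

Run steps 1–3 of Algorithm 1, and suppose that the test succeeds. Put $\varepsilon=2^{-b/4-1}$. By (4.1), there is a constant $c>0$ such that, for all $G$ on the segment from $F$ to $\widetilde F$ and all $z\in I^n$,
$$\max\{\|G(z)\|,\sigma_{\min}(DG(z))\}\ge c\varepsilon,$$
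where $\sigma_{\min}$ is the least singular value. Moreover, $\|G(z)\|\ge c\varepsilon$ whenever some $z_i\in\{-1,0,1\}$. Otherwise, by Lemma 2.1(1) and (3), subtracting a small affine map from $G$ would put its jet in $B$ while moving it by less than $\varepsilon$.

So along the segment the zeros in $I^n$ stay nondegenerate and interior. By the implicit function theorem, the zeros of $F$ and $\widetilde F$ are in bijection. Corresponding zeros are at distance
$$\mathcal O(2^{-b}/\varepsilon)=\mathcal O(2^{-3b/4}).$$

The first and second derivatives of $F$ on $I^n$ are bounded by $d^{\mathcal O(1)}$. By Taylor's formula, the zeros of $F$ are at distance at least $\varepsilon d^{-\mathcal O(1)}$ from each other and from the hyperplanes $z_i\in\{-1,0,1\}$.

Approximate the zeros of $\widetilde F$ in $I^n$ within $2^{-b}$, at cost $b^{\mathcal O(1)}$. By the choice of $b_0$, the boxes of radius $2^{-b/2}$ around these approximations isolate the zeros of $F$ in $I^n$ and avoid those hyperplanes. Once all $2^n$ systems are done, undo the inversions. The resulting boxes isolate all zeros of $f$ in $\mathbb R^n$.

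Alternate this procedure with the classical algorithm for $f$, which also handles inputs with infinitely many zeros. The expected cost follows as in Theorem 1.6, using a union bound over the $2^n$ systems. ∎
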